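# A Short Proof that PTW, PCW and PMA Lie in $\mathbf{S_2^P}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some problems in $\mathbf{\Sigma_2^P}$ can have only one witness: a tournament has at most one source, and an election has at most one Condorcet winner. Gilboa, Goldberg, Koutsoupias and Nisan organized such problems into the classes PTW, PCW and PMA, and proved that all three lie in $\mathbf{S_2^P}$. Their proof first reduces the defining problems to normal forms. We show that these reductions are unnecessary.

- We derive all three containments from one short halving lemma, applied to the instance as given.
- We give self-contained proofs of the other inclusions in their theorem.
- In a separate argument, we strengthen one inclusion to an equality: $\mathbf{PCW}=\mathbf{P^{NP}}$.

## 1 Introduction

A problem in $\mathbf{\Sigma_2^P}$ asks whether some candidate passes each of exponentially many tests. In a no-instance, every candidate may fail a different test, so there need not be a short list of tests that rules out all of them. When such a list always exists, the problem lies in the symmetric alternation class $\mathbf{S_2^P}$, and hence in $\mathbf{ZPP^{NP}}$ [Cai07].

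Gilboa, Goldberg, Koutsoupias and Nisan [GGKN25] found such lists for three kinds of problems. In Polynomial Tournament Winner (PTW), a candidate must beat every rival. In Polynomial Condorcet Winner (PCW), it must do so by majority vote. In Polynomial Majority Argument (PMA), it must own more than half of the edges of a graph. Their main bounds are the following.

**Theorem 1.1** ([GGKN25]). *The classes PTW, PCW and PMA are contained in $\mathbf{U\Sigma_2^P}$, and*

1. $\mathbf{P^{NP}}\subseteq\mathbf{PCW}\subseteq\mathbf{PTW}\subseteq\mathbf{S_2^P}$,
2. $\mathbf{L_2^P}\subseteq\mathbf{PTW}$,
3. $\mathbf{coNP}\subseteq\mathbf{PMA}\subseteq\mathbf{S_2^P}\cap\mathbf{coAM}$.

Most of the original proof of the upper bounds is preparation. For PTW the obstacle is ties, since breaking them arbitrarily can create a winner. The proof therefore builds a larger tournament, with an auxiliary vertex for each pair and a comparison circuit defined by nine cases. It then applies a domination lemma of Erdős to that tournament. For PMA, two reductions first balance the graph and fix a threshold.

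Do the instances need any preparation? We show that they do not. It suffices that **every set of candidates has a test that at most half of them pass**, rounding up. Then $n$ tests reduce $2^n$ candidates to at most one, and in a no-instance one more test removes the survivor. For PTW the property follows by counting wins, and ties only lower that count. For PMA it follows by counting edges, whatever the graph's proportions or threshold.

| Inclusion | Route in [GGKN25] | Route here |
|---|---|---|
| $\mathbf{PTW}\subseteq\mathbf{S_2^P}$ | tie-removal reduction, domination lemma, verifier | halving lemma and one count |
| $\mathbf{PMA}\subseteq\mathbf{S_2^P}$ | two reductions, a count, a second verifier | the same lemma and one count |
| $\mathbf{P^{NP}}\subseteq\mathbf{PCW}$ | completeness of unique-optimum TSP [Pap84] | direct construction of one voter |

Section 2 gives definitions and states the halving lemma. Sections 3–5 treat the three classes and together establish Theorem 1.1, using no cited results beyond the Cook–Levin theorem. Section 6, which Theorem 1.1 does not need, shortens two further proofs from [GGKN25] and shows that $\mathbf{PCW}=\mathbf{P^{NP}}$. The proofs appear in the appendix.

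### 1.1 Related Literature

Greedy halving in tournaments is classical. It goes back to Erdős [Erd63], and Ko [Ko83] used it to construct advice for P-selective sets. Goldreich and Wigderson [GW99] have a version for Boolean matrices, which Hirsch and Volkovich [HV26] recently used to bound $\mathbf{S_2^P}$ by approximate counting. We claim no novelty for halving. Our contribution to Theorem 1.1 is a formulation that applies directly to both defining problems, so that the reductions disappear.

The closest work is [GGKN25] itself. The idea of checking a candidate against a list comes from there, as does the edge count for PMA. Our proofs of Theorems 3.2, 4.1 and 5.2 follow theirs and are included for completeness. Theorem 4.2 uses the method of maximizing over oracle answers, due to Papadimitriou [Pap84] and Krentel [Kre88]. The inclusions $\mathbf{BPP}\subseteq\mathbf{MA}\subseteq\mathbf{L_2^P}$, listed in [GGKN25] alongside Theorem 1.1, are earlier results; see [KP24].

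The algorithm of Section 6 is analyzed like the perceptron [Nov62] and uses the standard encoding of integer comparison by prefixes. Its update belongs to the family of first-order methods with linear minimization oracles developed in [JN13, CJN15]. To our knowledge, the resulting collapse of PCW is new.

## 2 Preliminaries

We read bit strings as binary numbers and write $xy$ for concatenation. In the following definitions, $P$ is a polynomial-time predicate and all strings have length polynomial in $|w|$.

- $L\in\mathbf{S_2^P}$ [Can96, RS98] if $w\in L$ implies $\exists x\,\forall y\;P(w,x,y)=1$, and $w\notin L$ implies $\exists y\,\forall x\;P(w,x,y)=0$.
- $L\in\mathbf{U\Sigma_2^P}$ if the number of $x$ satisfying $\forall y\;P(w,x,y)=1$ is one for $w\in L$ and zero otherwise.
- $L\in\mathbf{L_2^P}$ [KP24] if each $P(w,\cdot,\cdot)$ is a strict total order on the strings of some positive polynomial length, and its minimum starts with $1$ exactly when $w\in L$.
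- $L\in\mathbf{coAM}$ if $\Pr_r[\exists y\;P(w,r,y)=1]$ is at most $1/3$ for $w\in L$ and at least $2/3$ otherwise.

The classes $\mathbf{S_2^P}$, $\mathbf{U\Sigma_2^P}$ and $\mathbf{coAM}$ are closed under polynomial-time many-one reductions. It therefore suffices to prove each upper bound for the problem defining the class.

**Definition 2.1.** A problem is a *halving problem* if from each instance one can compute, in polynomial time, a circuit deciding whether a *candidate* $x\in\{0,1\}^n$ *passes* a *test* $y\in\{0,1\}^m$, such that:

1. the answer is yes exactly when some candidate, called a *winner*, passes every test;
2. for every set $T$ of candidates, some test is passed by at most $\lceil |T|/2\rceil$ members of $T$.

The test in condition 2 only has to exist; we never need to compute it.

**Lemma 2.2** (Halving). *Every halving problem lies in $\mathbf{S_2^P}\cap\mathbf{U\Sigma_2^P}$.*

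## 3 Bounds for Polynomial Tournament Winner (PTW)

Given a circuit $C\colon\{0,1\}^{2n}\to\{0,1\}$, say that $x$ *beats* $y$ if $C(xy)=1$ and $C(yx)=0$. Two vertices cannot beat each other, but they may tie. PTW consists of the languages that many-one reduce in polynomial time to the following problem.

> **Weak-Tournament-Source**
>
> **Input:** A circuit $C\colon\{0,1\}^{2n}\to\{0,1\}$.
>
> **Question:** Does some $x\in\{0,1\}^n$ beat every $y\ne x$?

Here the vertices serve as both candidates and tests, and a tie counts as a failure.

**Theorem 3.1.** $\mathbf{PTW}\subseteq\mathbf{S_2^P}\cap\mathbf{U\Sigma_2^P}$.

**Theorem 3.2.** $\mathbf{L_2^P}\subseteq\mathbf{PTW}$.

## 4 Bounds for Polynomial Condorcet Winner (PCW)

PCW is defined in the same way from an election in which each voter is a circuit that scores the candidates.

> **Ckt-Condorcet**
>
> **Input:** Circuits $C_1,\dots,C_m\colon\{0,1\}^n\to\{0,1\}^n$.
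>
> **Question:** Is there an $x$ whose *margin* $M(x,y)=\sum_i\operatorname{sgn}(C_i(x)-C_i(y))$ is positive for every $y\neq x$?

The first theorem below passes the upper bounds of Section 3 on to PCW. The second needs only one voter.

**Theorem 4.1.** $\mathbf{PCW}\subseteq\mathbf{PTW}$.

**Theorem 4.2.** $\mathbf{P^{NP}}\subseteq\mathbf{PCW}$.

## 5 Bounds for Polynomial Majority Argument (PMA)

PMA is defined from the next problem, in which $C$ labels the edges of a bipartite graph and $V$ recovers an edge from its label.

> **Edge-Majority**
>
> **Input:** Circuits $C\colon\{0,1\}^{n+m}\to\{0,1\}^{m+1}$ and $V\colon\{0,1\}^{m+1}\to\{0,1\}^{n+m}$, and an integer $k\ge1$.
>
> **Question:** Is there an $x\in\{0,1\}^n$ such that $V(C(xy))=xy$ and $C(xy)\ge k$ for every $y\in\{0,1\}^m$?

Our arguments treat all values of $n$, $m$ and $k$ at once.

**Theorem 5.1.** $\mathbf{PMA}\subseteq\mathbf{S_2^P}\cap\mathbf{U\Sigma_2^P}$.

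**Theorem 5.2.** $\mathbf{coNP}\subseteq\mathbf{PMA}\subseteq\mathbf{coAM}$.

## 6 Beyond the Main Theorem: Ties and Dice

The tie-removal reduction of [GGKN25] also yields a completeness result. We recover it with a simpler construction.

> **Tournament-Source**
>
> **Input:** A circuit $C\colon\{0,1\}^{2n}\to\{0,1\}$. Write $x\to y$ if $x$ beats $y$, or if $C(xy)=C(yx)$ and $x>y$.
>
> **Question:** Is there an $x$ with $x\to y$ for every $y\ne x$?

**Theorem 6.1** ([GGKN25]). *Tournament-Source is PTW-complete.*

The same paper places the following problem in PCW, using two more tie-removal reductions and a pseudorandom code.

> **Ckt-Dice**
>
> **Input:** Circuits $C_1,\dots,C_m$ on $n$ input bits, each outputting an integer.
>
> **Question:** Is there an $x$ whose *margin* $M(x,y)=\sum_{i,j}\operatorname{sgn}(C_i(x)-C_j(y))$ is positive for every $y\ne x$?

A direct algorithm avoids these tools and gives more.

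**Theorem 6.2.** *Ckt-Condorcet and Ckt-Dice lie in $\mathbf{P^{NP}}$. Hence, by Theorem 4.2, $\mathbf{PCW}=\mathbf{P^{NP}}$ and Ckt-Dice lies in PCW.*

Gilboa [Gil26] proved that deciding whether a strongly popular partition exists is PCW-complete for additively separable and for fractional hedonic games. Both problems are therefore $\mathbf{P^{NP}}$-complete. So is Ckt-Condorcet with any fixed number of voters, since the single voter of Theorem 4.2 can be joined by constant ones. The case of three or more voters was left open in [GGKN25].

## 7 Discussion

Lemma 2.2 reduces membership in $\mathbf{S_2^P}$ to a counting property that needs no algorithm. It would be interesting to know whether every halving problem lies in PTW. Theorem 6.2 relies on a representation of margins by short vectors, which general tournaments lack. It leaves open whether PTW equals $\mathbf{L_2^P}$, $\mathbf{S_2^P}$, or neither.

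## Appendix

Appendices A–D contain the entire proof of Theorem 1.1. Appendix E concerns only Section 6.

### A Proofs of Section 2 (Halving)

**Proof of Lemma 2.2.** The $\mathbf{S_2^P}$ predicate takes a candidate $x$ and a list of tests $y_0,\dots,y_n$, and accepts if $x$ passes them all. In a yes-instance, a winner is accepted against every list.

Consider a no-instance, and let $T_0=\{0,1\}^n$. For $j=0,\dots,n-1$, let $y_j$ be the test that condition 2 gives for $T_j$, and let $T_{j+1}$ consist of the members of $T_j$ that pass it. By induction $|T_j|\le2^{n-j}$, so $T_n$ has at most one member. That member is not a winner, so we can choose a test $y_n$ that it fails. If $T_n$ is empty, any $y_n$ will do. This list defeats every candidate.

Finally, two distinct winners would form a set violating condition 2. The problem is therefore also in $\mathbf{U\Sigma_2^P}$. $\square$

### B Proofs of Section 3 (PTW)

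**Proof of Theorem 3.1.** Let $x$ pass $y$ if $x=y$ or $x$ beats $y$. Condition 1 is immediate. In a set $T$ of $t\ge1$ vertices, at most $t+\binom t2=t(t+1)/2$ ordered pairs are passing, because two vertices cannot beat each other. So some $y\in T$ is passed by at most $\lfloor(t+1)/2\rfloor=\lceil t/2\rceil$ members of $T$. This is condition 2, and Lemma 2.2 applies. $\square$

**Proof of Theorem 3.2.** Given the order for an input $w$, let $C(xy)=1$ exactly when $x$ precedes $y$ and $x$ starts with $1$. Then $C(xy)=1$ implies $C(yx)=0$. Hence $x$ beats all other strings exactly when it is the minimum and starts with $1$. $\square$

### C Proofs of Section 4 (PCW)

**Proof of Theorem 4.1.** Let $C(xy)=1$ exactly when $M(x,y)>0$. Since $M(y,x)=-M(x,y)$, the vertex $x$ beats $y$ exactly when $M(x,y)>0$. $\square$

**Proof of Theorem 4.2.** Fix an input to a polynomial-time machine with a SAT oracle. By clocking and padding, assume that whatever answers it receives, the machine halts in polynomial time and asks exactly $q$ queries, each on $r$ variables.

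A *valid transcript* is a string $t=1a_1\cdots a_qz_1\cdots z_q$, with $a_j\in\{0,1\}$ and $z_j\in\{0,1\}^r$, that meets the following condition. When the machine runs with answers $a_1,\dots,a_q$, the assignment $z_j$ satisfies query $j$ whenever $a_j=1$.

The correct answers extend to a valid transcript. In any valid transcript, the first incorrect answer must be a $0$ in place of a $1$. Hence the largest valid transcript $t^*$ has only correct answers.

Take one voter, who scores the strings $tb$, where $b$ is a bit, by

$$
C_1(tb)=\begin{cases}
tb&\text{if $t$ is valid and its run accepts,}\\
t0&\text{if $t$ is valid and its run rejects,}\\
0&\text{if $t$ is not valid.}
\end{cases}
$$

With one voter, a Condorcet winner is a unique maximizer of the score. If the machine accepts, $t^*1$ is the unique maximizer. If it rejects, both $t^*0$ and $t^*1$ are maximizers. $\square$

### D Proofs of Section 5 (PMA)

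Let $x$ pass $y$ if $V(C(xy))=xy$ and $C(xy)\ge k$. Distinct passing pairs have distinct labels $C(xy)$, and these labels are nonzero.

**Proof of Theorem 5.1.** There are fewer than $2\cdot2^m$ passing pairs and exactly $2^m$ tests. So some test is passed by at most one candidate. This test satisfies condition 2 for every $T$, and Lemma 2.2 applies. $\square$

**Proof of Theorem 5.2.** Given a formula $\psi$ on $m$ variables, take $n=k=1$. Let $C(xy)=1y$ if $\psi(y)=0$, and $C(xy)=0^{m+1}$ otherwise. Let $V(by)=0y$ for each bit $b$. Then $x$ passes $y$ exactly when $x=0$ and $\psi(y)=0$. So a winner exists exactly when $\psi$ is unsatisfiable, which gives $\mathbf{coNP}\subseteq\mathbf{PMA}$.

For the upper bound, draw independent uniform labels $l_1,l_2\in\{0,1\}^{m+1}$, and let $x_i$ be the first $n$ bits of $V(l_i)$. The predicate accepts a pair of tests $(y_1,y_2)$ if $x_1$ fails $y_1$ and $x_2$ fails $y_2$. In a no-instance such tests always exist. In a yes-instance, the winner's $2^m$ labels are half of all labels, and each decodes to the winner. Such tests then exist with probability at most $1/4$. $\square$

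### E Proofs of Section 6 (Ties and Dice)

**Proof of Theorem 6.1.** For membership, give Weak-Tournament-Source a circuit computing $\to$. For hardness, start from a circuit $C$ and define a tournament on pairs of $n$-bit strings:

- $(x,x)$ defeats $(u,u)$ if $x\to u$.
- For $u\ne v$, the pair $(x,x)$ defeats $(u,v)$, unless $u=x$ and $x$ does not beat $v$. In that case $(u,v)$ defeats $(x,x)$.
- All other contests follow numerical order.

A circuit computing this orientation has no ties, so as an instance of Tournament-Source it describes exactly this tournament. A pair $(u,v)$ with $u\neq v$ loses to $(v,v)$ and is never a source. By the first two rules, $(x,x)$ is a source exactly when $x$ beats every $v\ne x$. $\square$

**Proof of Theorem 6.2.** After adding a common constant, assume that all circuit outputs are nonnegative $\ell$-bit numbers.

*Margins as inner products.* Take orthonormal vectors $e_{i,p}$, indexed by $1\le i\le m$ and by nonempty bit strings $p$ of length at most $\ell$. Define a linear map $J$ by $Je_{i,p0}=e_{i,p1}$ and $Je_{i,p1}=-e_{i,p0}$, where $p$ may now be empty. The map preserves norms and satisfies $\langle u,Jv\rangle=-\langle v,Ju\rangle$.

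Let $\pi_i(a)$ be the sum of $e_{i,p}$ over the nonempty prefixes $p$ of $a$. Then

$$\langle\pi_i(a),J\pi_i(b)\rangle=\operatorname{sgn}(a-b),$$

because only the first position where $a$ and $b$ differ contributes. Put $\varphi(x)=\sum_i\pi_i(C_i(x))$ for elections and $\varphi(x)=\sum_i\pi_1(C_i(x))$ for dice. In both cases,

$$M(x,y)=\langle\varphi(x),J\varphi(y)\rangle,\qquad \|\varphi(x)\|^2\le B:=m^2\ell .$$

*Algorithm.* Set $z=0$ and $\eta=1/(9B)$. Run $9B^2+1$ rounds of the following steps, and reject if no round accepts.

1. Find a candidate $y$ minimizing $\langle z,J\varphi(y)\rangle$.
2. Accept if $M(y,y')>0$ for all $y'\neq y$.
3. Replace $z$ by $z+\eta d$, where $d=J(\varphi(y)-z)$.

*Running time.* After $t$ rounds, $z$ has at most $2m\ell t$ nonzero entries, each an integer multiple of $\eta^t$. Each round increases $\|z\|$ to at most $2\|z\|+1$. So $z$ has a description of polynomial size, and $\eta^{-t}\langle z,J\varphi(y)\rangle$ is an integer computable in polynomial time from $y$. Step 1 is therefore a binary search followed by a prefix search with an NP oracle. Step 2 is one query.

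*Correctness.* The algorithm accepts only yes-instances. Suppose that a winner $x^*$ exists, and let $u=\varphi(x^*)$. In a round that does not accept, $y\ne x^*$, so $M(x^*,y)\ge1$. By skew-symmetry and the choice of $y$,

$$\langle u-z,d\rangle=M(x^*,y)+\langle z,J\varphi(x^*)\rangle-\langle z,J\varphi(y)\rangle\ge1 .$$

Initially $\|u-z\|^2\le B$. Whenever this bound holds, $\|d\|\le\|\varphi(y)\|+\|u\|+\|u-z\|\le3\sqrt B$, and hence

$$\|u-z-\eta d\|^2\le\|u-z\|^2-2\eta+9B\eta^2=\|u-z\|^2-\eta .$$

The bound is thus preserved, and each non-accepting round lowers $\|u-z\|^2$ by at least $\eta$. There can be at most $B/\eta=9B^2$ such rounds, so the algorithm accepts. $\square$
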